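\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ep}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\suc}{\mathrm{suc}}
\newcommand{\bin}{\mathrm{Bin}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title{Strong converses for group testing from a single inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
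\maketitle

\begin{abstract}\noindent
We give a short common proof of Johnson's finite blocklength converses for
non-adaptive and adaptive group testing, which were first obtained by two separate
methods. One cancellation shows that the reciprocal likelihood ratio, integrated over
the event of success, is at most the probability of guessing the defective set
without testing. The non-adaptive converse follows by conditioning, and the adaptive
converse by Markov's inequality. The noiseless converse is a direct count of possible
estimates. The same count shows that Johnson's non-adaptive bound for binary
symmetric noise also holds for adaptive algorithms.
\end{abstract}

\section{Introduction and group testing model}\label{sec:intro}

Group testing, which goes back to Dorfman \cite{dorfman}, asks us to find the
defective members of a population of $N$ items by testing pools of items. A noiseless
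test is positive exactly when its pool meets the defective set. A converse is an upper
bound on the probability $\pr(\suc)$ that an algorithm using $T$ tests identifies this
set exactly. The prototype is due to Baldassini, Johnson and Aldridge
\cite[Theorem 3.1]{bja}.

\begin{theorem}\label{thm:bja}
If the defective set is uniform among the sets of size $D$, then every algorithm using
$T$ noiseless tests has $\pr(\suc)\le 2^T/\binom{N}{D}$.
\end{theorem}

Johnson \cite{johnson} extended this to arbitrary priors and to noisy tests. We
reprove his main results in full generality, in the following model.

\begin{enumerate}
\item {\bf [Defectives]}
The indicator vector $\bU\in\{0,1\}^N$ of the defective set has an arbitrary
probability mass function $P_{\bU}$.

\item {\bf [Algorithm]}
The algorithm has a random seed $R$, independent of $\bU$. Its $t$th pool is a function
of $R$ and the earlier outcomes $Y_1,\dots,Y_{t-1}$. Its estimate $\bZ$ is a function of
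$R$ and $\bY=(Y_1,\dots,Y_T)\in\{0,1\}^T$, and $\suc$ is the event $\{\bZ=\bU\}$. The
algorithm is \emph{non-adaptive} if the pools do not depend on the outcomes.

In \cite{johnson} an algorithm is specified by a distribution for its next pool, or its
estimate, after each possible history. That description is covered by letting $R$ list
one independent draw from each of these finitely many distributions.

\item {\bf [Noise]}
Let $K_t$ be the number of defectives in the $t$th pool, and let $\bK=(K_1,\dots,K_T)$.
We assume the memoryless `Only Defects Matter' model \cite{aldridge,johnson}: for a fixed
transition matrix $P$, the law of $Y_t$ given $\bU,R,Y_1,\dots,Y_{t-1}$ is
$P(\cdot\,|K_t)$. We put $W(\by|\bk)=\prod_{t=1}^T P(y_t|k_t)$.
\end{enumerate}

We can run the algorithm on any string $\by\in\{0,1\}^T$, by reporting $y_t$ to it as
the $t$th outcome. Write $\bZ(\by)$ for the resulting estimate and $\bK(\by)$ for the
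numbers of defectives in the resulting pools. Then $\bZ(\by)$ is a function of $R$, and
$\bK(\by)$ is a function of $(\bU,R)$. In the real experiment $\bZ=\bZ(\bY)$ and
$\bK=\bK(\bY)$. Multiplying the $T$ conditional probabilities in the noise model gives
\begin{equation}\label{eq:model}
\pr(\bY=\by\mid \bU,R)=W(\by|\bK(\by)).
\end{equation}

The main results are Theorem \ref{thm:nonadaptive} (non-adaptive testing),
Proposition \ref{prop:adaptive} (adaptive testing) and Theorem \ref{thm:noiseless}
(the noiseless bound). They are respectively Theorem 3.2, Proposition 4.3 and
Theorem 4.4 of \cite{johnson}.

Section \ref{sec:existing} describes earlier proofs. Section \ref{sec:nonadaptive}
proves our one lemma and states the non-adaptive converse. Section \ref{sec:adaptive}
states the adaptive converses, and Section \ref{sec:example} treats binary symmetric
noise. The three main results are deduced in the Appendices, in a few lines each. No
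result from the literature is used in any proof.

\section{Existing converse results}\label{sec:existing}

Fano's inequality gives weak converses for group testing, as in Chan et al.\
\cite{chan}. Strong converses, which force $\pr(\suc)$ to zero, include
Theorem \ref{thm:bja} and the results of Tan and Atia \cite{tan} and of Scarlett and
Cevher \cite{scarlett}. The monograph \cite{survey} surveys the area.

Johnson \cite{johnson} argues separately in the two cases. For non-adaptive designs he
follows Polyanskiy, Poor and Verd\'u \cite{ppv}. He builds a hypothesis test from the
decoder and the posterior $P_{\bU|\bK}$, and evaluates each of its error probabilities
using Bayes' rule along the Markov chain $\bU\to\bK\to\bY\to\bZ$. For adaptive designs he
factorizes the joint law of defectives, pools and outcomes using causal conditional
probabilities, and then follows Wolfowitz \cite{wolfowitz} (compare also
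\cite{verduhan}). He derives the noiseless bound from the adaptive one by analysing the
most probable defective set behind each outcome.

The shortest route we know through the general literature is that of Vazquez-Vilar et
al.\ \cite[Theorem 2 and Lemma 1]{vazquez}; see also \cite{kostina}. One uses the
decoder as a test between two joint laws of $(\bU,\bY)$, passes to $(\bK,\bY)$ by
sufficiency, and relaxes the optimal type II error to a tail probability. For adaptive
designs, both joint laws must first be constructed on the whole transcript of pools and
outcomes, as in \cite[Section 4]{vj} or \cite{chen}.

Our proof is a calculation with expectations under the true distribution. It needs no
law for the transcript, no causal factorization, no posterior distribution of $\bU$ and
no Neyman--Pearson lemma. Its one lemma does not distinguish adaptive from
non-adaptive algorithms, and each converse follows from the lemma directly.

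The ingredients are classical, and our contribution is their arrangement.
Lemma \ref{lem:key} is a change of measure to outcomes independent of $\bU$, the idea
behind \cite{wolfowitz,ppv,chen}. Fixing a feedback strategy in advance as a function of
the outcomes is standard \cite{tatikonda}. The test in Appendix \ref{app:nonadaptive}
agrees with Johnson's on the support of $(\bK,\bY)$; the saving is that we never have to
compute it. The counting arguments are those of the decision tree bound behind
Theorem \ref{thm:bja} and of Berlekamp's volume bound \cite{berlekamp}.

Our numbering refers to the September 2015 version of \cite{johnson}. The journal
version \cite{journal}, whose text we have not been able to compare, also combines
hypothesis testing with causal probability in the adaptive case. We therefore claim no
priority for the extensions in Remark \ref{rem:adaptive} and Section \ref{sec:example}.

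\section{Hypothesis testing and non-adaptive group testing}\label{sec:nonadaptive}

Fix any probability mass function $Q_{\bY}$ on $\{0,1\}^T$. Suppose that we perform no
tests, and run the algorithm on a string drawn independently from $Q_{\bY}$. It then
returns $\bz$ with probability
\begin{equation}\label{eq:qstar}
Q^*(\bz):=\sum_{\by}Q_{\bY}(\by)\,\pr(\bZ(\by)=\bz).
\end{equation}
Since $\bZ(\by)$ is independent of $\bU$, this guess is correct with probability
\begin{equation}\label{eq:q}
q:=\sum_{\by}Q_{\bY}(\by)\,\pr(\bZ(\by)=\bU)=\sum_{\bz}P_{\bU}(\bz)\,Q^*(\bz).
\end{equation}
For example, $q\le 1/M$ when $\bU$ is uniform on $M$ vectors.

The function $Q^*$ is the one in \cite{johnson}. There $\pr(\bZ(\by)=\bz)$ is written as
$P_{\bZ|\bY}(\bz|\by)$ for a fixed design. For an adaptive design it is expanded as a sum,
over sequences of pools, of the probability of choosing those pools and then the
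estimate $\bz$ when told $\by$.

By \eqref{eq:model}, $W(\bY|\bK)>0$ almost surely, so we may define the reciprocal
likelihood ratio
\[
\Lambda:=\frac{Q_{\bY}(\bY)}{W(\bY|\bK)}.
\]

\begin{lemma}\label{lem:key}
Every algorithm, adaptive or not, satisfies $\ep[\Lambda\,\II(\suc)]\le q$.
\end{lemma}
\begin{proof}
By \eqref{eq:model}, the probability of each outcome cancels the denominator of $\Lambda$:
\[
\ep[\Lambda\,\II(\suc)\mid\bU,R]
=\sum_{\by:\,W(\by|\bK(\by))>0}Q_{\bY}(\by)\,\II(\bZ(\by)=\bU).
\]
Drop the restriction on $\by$ and take expectations to obtain \eqref{eq:q}.
\end{proof}

\begin{definition}
For probability mass functions $\mu,\nu$ on a finite set, a \emph{test} is a function
$\phi$ from that set to $[0,1]$, giving the probability of accepting $\mu$. We write
$\beta_{1-\epsilon}(\mu,\nu)$ for the least type II error $\sum_x\phi(x)\nu(x)$ among
tests with $\sum_x\phi(x)\mu(x)=1-\epsilon$.
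\end{definition}

\begin{theorem}[{\cite[Theorem 3.2]{johnson}}]\label{thm:nonadaptive}
Let a non-adaptive algorithm have $\pr(\suc)=1-\epsilon$, and write $P_{\bK\bY}$ and
$P_{\bK}$ for the laws of $(\bK,\bY)$ and $\bK$. For every $Q_{\bY}$,
\[
\beta_{1-\epsilon}(P_{\bK\bY},\,P_{\bK}\times Q_{\bY})
\le\sum_{\bz}P_{\bU}(\bz)\,Q^*(\bz).
\]
\end{theorem}
\begin{proof} See Appendix \ref{app:nonadaptive}. \end{proof}

\section{Adaptive group testing}\label{sec:adaptive}

Lemma \ref{lem:key} already covers adaptive algorithms, so no further preparation is
needed.

\begin{proposition}[{\cite[Proposition 4.3]{johnson}}]\label{prop:adaptive}
For every algorithm, every $Q_{\bY}$ and every $\gamma>0$,
\[
\pr(\suc)\le\gamma\sum_{\bz}P_{\bU}(\bz)\,Q^*(\bz)
+\pr\bigl(W(\bY|\bK)>\gamma\,Q_{\bY}(\bY)\bigr).
\]
\end{proposition}
\begin{proof} See Appendix \ref{app:adaptive}. \end{proof}

In \cite{johnson} the threshold is written $\gamma=\exp(T\beta)$, and the last term is
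the probability that $(\bK,\bY)$ lies outside the typical set $\mathcal{T}_\beta$.

For a random variable $V$ with finitely many values, let $\Pi_V(m)$ be the total
probability of its $m$ most likely values (of all of them, if there are fewer than $m$).

\begin{theorem}[{\cite[Theorem 4.4]{johnson}}]\label{thm:noiseless}
Every algorithm using $T$ noiseless tests has $\pr(\suc)\le\Pi_{\bU}(2^T)$.
\end{theorem}
\begin{proof} See Appendix \ref{app:noiseless}. \end{proof}

For a uniform prior on the sets of size $D$, this gives Theorem \ref{thm:bja}.

\begin{remark}\label{rem:adaptive}
Theorem \ref{thm:nonadaptive} also has an adaptive form. For any algorithm,
\eqref{eq:model} gives $P_{\bK\bY}(\bk,\by)=\pr(\bK(\by)=\bk)\,W(\by|\bk)$. Hence
Appendix \ref{app:nonadaptive} applies with $\pr(\bK(\by)=\bk)$ in place of
$P_{\bK}(\bk)$, and shows that
\[
\beta_{1-\epsilon}(P_{\bK\bY},Q_{\bK\bY})\le q,
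\qquad\text{where } Q_{\bK\bY}(\bk,\by):=Q_{\bY}(\by)\,\pr(\bK(\by)=\bk).
\]
\end{remark}

\section{Noisy adaptive group testing example}\label{sec:example}

Under binary symmetric noise, $Y_t=\II(K_t\ge1)\oplus E_t$, where $\oplus$ is addition
modulo 2 and $\bE=(E_1,\dots,E_T)$ consists of independent Bernoulli($p$) variables,
independent of $(\bU,R)$. An algorithm that finds $\bU$ has also found $\bE$, so we can
count pairs.

\begin{proposition}\label{prop:bsc}
Under binary symmetric noise, for every prior and every algorithm,
$\pr(\suc)\le\Pi_{(\bU,\bE)}(2^T)$.
\end{proposition}
\begin{proof}
Condition on $R$. On success, $\bY$ determines the pools and $\bU=\bZ(\bY)$. It therefore
determines $\bK$, and hence $\bE$. So success requires $(\bU,\bE)$ to lie in a list of at
most $2^T$ pairs that depends only on $R$. The bound follows because $(\bU,\bE)$ is
independent of $R$.
\end{proof}

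\begin{example}
Let $\bU$ be uniform on $M$ vectors and let $p<1/2$. Choose $d\in\{0,\dots,T\}$ and
$\lambda\in(0,1]$ such that
\[
\sum_{i<d}\binom{T}{i}+\lambda\binom{T}{d}=\frac{2^T}{M}.
\]
There are $M\binom{T}{i}$ pairs whose noise vector has weight $i$. Each has probability
$p^i(1-p)^{T-i}/M$, which decreases with $i$. The $2^T$ most likely pairs thus consist
of all those with $i<d$ and a fraction $\lambda$ of those with $i=d$, so
\[
\pr(\suc)\le\pr(\bin(T,p)<d)+\lambda\,\pr(\bin(T,p)=d).
\]
This is the bound proved for non-adaptive algorithms in \cite[Example 3.4]{johnson},
following \cite[Theorem 35]{ppv}. Here it holds for all algorithms. In particular, the
smaller of the two strong converse bounds plotted in \cite[Figure 5]{johnson} is valid
in the adaptive case too.
\end{example}

\appendix

\section{Proof of Theorem \ref{thm:nonadaptive}}\label{app:nonadaptive}

\begin{proof}
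Here $\bK(\by)=\bK$ for every $\by$, so \eqref{eq:model} gives
$P_{\bK\bY}(\bk,\by)=P_{\bK}(\bk)W(\by|\bk)$. Take the test
$\phi(\bk,\by)=\pr(\suc\mid\bK=\bk,\bY=\by)$, with $\phi=0$ off the support of
$P_{\bK\bY}$. Then $\ep[\phi(\bK,\bY)]=1-\epsilon$. Since $\Lambda$ is a function of
$(\bK,\bY)$, the type II error is
\[
\sum_{\bk,\by}\phi(\bk,\by)\,P_{\bK}(\bk)\,Q_{\bY}(\by)
=\ep[\Lambda\,\phi(\bK,\bY)]=\ep[\Lambda\,\II(\suc)]\le q,
\]
by Lemma \ref{lem:key}.
\end{proof}

\section{Proof of Proposition \ref{prop:adaptive}}\label{app:adaptive}

\begin{proof}
We have $\II(\suc)\le\gamma\Lambda\,\II(\suc)+\II(\gamma\Lambda<1)$. Take expectations
and apply Lemma \ref{lem:key}.
\end{proof}

\section{Proof of Theorem \ref{thm:noiseless}}\label{app:noiseless}

\begin{proof}
Success requires $\bU\in\{\bZ(\by):\by\in\{0,1\}^T\}$. This set has at most $2^T$
elements and depends only on $R$, which is independent of $\bU$. Hence
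$\pr(\suc\mid R)\le\Pi_{\bU}(2^T)$, and we average over $R$.
\end{proof}

\end{document}
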